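\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\e}{{\mathfrak e}}
\newcommand{\1}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Pf}{\noindent{\bf Proof: }}

\begin{document}
\title[Wreath product orbifolds by transversality]
{The Cohomology Ring of a Wreath Product Orbifold by Transversality}
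\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a compact almost complex manifold $X$.
A theorem of Matsumura identifies the $G^n$-invariant part of the stringy
cohomology $\cH(X^n,G^n\rtimes\Sigma_n)$ with the Lehn--Sorger algebra
$H^*_{orb}([X/G])\{\Sigma_n\}$, as $\Sigma_n$-Frobenius algebras. We give a
short proof, valid for every finite $G$, in which no obstruction bundle of
positive rank is computed. We multiply classes only along transversal
intersections of fixed loci. Poincar\'e duality and associativity then give
all the other products.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

To a finite group $G$ acting on a compact almost complex manifold $X$,
Fantechi and G\"ottsche \cite{FG} attach a ring $\cH(X,G)$, the stringy
cohomology. Its $G$-invariants form the Chen--Ruan cohomology
$H^*_{orb}([X/G])$ of the quotient orbifold \cite{CR}.

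The basic example is the symmetric product. For a projective surface $Y$ with
trivial canonical class, Lehn and Sorger \cite{LS} expressed the cohomology
ring of the Hilbert scheme $Y^{[n]}$ through an algebra $\cA\{\Sigma_n\}$ built
from the Frobenius algebra $\cA=H^*(Y)$. Up to signs, the same algebra is the
stringy cohomology of $Y^n$ under $\Sigma_n$ \cite{FG,Ur}. This confirms Ruan's
hyper-K\"ahler resolution conjecture for $Y^{[n]}$.

This paper concerns the action of the wreath product $G^n\rtimes\Sigma_n$ on
$X^n$. Its fixed loci and the additive structure of its orbifold cohomology
were found by Wang and Zhou \cite{W,WZ}. Matsumura determined the ring
structure, by proving that a canonical linear map
\begin{equation}\label{main}
H^*_{orb}([X/G])\{\Sigma_n\}\longrightarrow\cH(X^n,G^n\rtimes\Sigma_n)^{G^n}
\end{equation}
is an isomorphism of $\Sigma_n$-Frobenius algebras, and he deduced further
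cases of Ruan's conjecture. His first proof \cite[Theorem 8.2]{Ma1} is for
Abelian $G$. It diagonalizes each element of the wreath product on the tangent
bundle, finds all double fixed loci with their obstruction bundles, and
compares the outcome with excess intersection formulas for the Lehn--Sorger
product. The published version \cite{Ma2} covers every finite $G$. As we recall
it, that proof retains the diagonalization, computes certain obstruction
bundles from it, and then invokes Kaufmann's uniqueness theorem for special
$\Sigma_n$-Frobenius algebras \cite{Ka}.\footnote{We could consult only the
abstract of \cite{Ma2}. All numbered references are to \cite{Ma1}.}

Our purpose is a simpler proof that \eqref{main} is an isomorphism, for every
finite $G$ (Theorem \ref{ringiso}). Let $u_\sigma$ be the sum of the fundamental
classes of the sectors that are $G^n$-conjugate to $\sigma\in\Sigma_n$. For a
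transposition $t=(i\ j)$ we show that
\[
u_\sigma u_t=
\begin{cases}
u_{\sigma t}&\text{if $i,j$ lie in different cycles of $\sigma$,}\\
\delta_{ij}\,u_{\sigma t}&\text{otherwise,}
\end{cases}
\]
where $\delta_{ij}$ is the coproduct of $1\in H^*_{orb}([X/G])$, placed in the
factors $i$ and $j$. The Lehn--Sorger formula follows by iteration.

The key is Lemma \ref{transversal}: at a transversal intersection of fixed
loci, the ranks of two obstruction bundles add up to zero, so both vanish. We
do not need to know the ages that enter these ranks. This gives the first case
above and the module structure over $H^*_{orb}([X/G])^{\otimes n}$. The second
case can involve obstruction bundles of positive rank, but it is read off from
the metric. Hence the diagonalization, the analysis of general double fixed
loci and the excess intersection formulas all drop out. We use no uniqueness
theorem, and we do not assume that $\cA\{\Sigma_n\}$ is associative. The only
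result we quote is that stringy cohomology is an equivariant Frobenius algebra
(Theorem \ref{FGJKK}), which the statement already presupposes.

Several ingredients are not new. The idea of working with cyclic generators of
the sectors, factoring into transpositions and fixing $u_t^2$ by the metric is
Kaufmann's \cite{Ka}. Lemma \ref{invariants} and Proposition \ref{linear} are
in \cite{Ma1}, the latter building on \cite{W,WZ}, and we reprove both. Lemma
\ref{graph} is a form of the usual calculus of two-dimensional topological
field theory, cf.\ \cite{LS,BS}. Lemma \ref{transversal} is surely known to
experts. What we add is that it suffices.

The paper is arranged as follows. Sections \ref{sec:frob}, \ref{sec:LS} and
\ref{sec:stringy} recall equivariant Frobenius algebras, the Lehn--Sorger
algebra and stringy cohomology, with one lemma each. Section \ref{sec:wreath}
constructs the map \eqref{main} and proves the relations above. Section
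\ref{sec:ring} deduces the theorem, and Section \ref{sec:ex} illustrates it
when $X$ is a point.

\section{{\bf Equivariant Frobenius algebras and their invariants}}
\label{sec:frob}

Groups are finite and act on the left, so our $\rho(a)$ is the $\rho(a^{-1})$
of \cite{Ma1}. Coefficients are rational, so invariants and coinvariants agree.
Vector spaces are $\Z/2$-graded, the sign $\pm$ is the Koszul sign, and $\Tr$
is the supertrace. The parity of a cohomology class is that of its ordinary,
unshifted degree.

\begin{defn}
Let $W$ be a group. A \emph{$W$-Frobenius algebra} is a finite dimensional,
unital, associative, $W$-graded algebra $\cH=\bigoplus_{a\in W}\cH_a$ with an
action $\rho$ of $W$ by automorphisms, $\rho(b)\cH_a=\cH_{bab^{-1}}$, and an
even invariant linear form $\eps$ supported on $\cH_1$, subject to four axioms.
\begin{itemize}
\item[i)] (Metric) $\eta(v,w):=\eps(vw)$ is supersymmetric and non-degenerate.
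\item[ii)] (Self-invariance) $\rho(a)v=v$ for $v\in\cH_a$.
\item[iii)] (Braided commutativity) $vw=\pm(\rho(a)w)\,v$ for $v\in\cH_a$.
\item[iv)] (Trace axiom) If $L_v$ is left multiplication by
$v\in\cH_{[a,b]}$, where $[a,b]=aba^{-1}b^{-1}$, then
$\Tr_{\cH_a}(L_v\rho(b))=\Tr_{\cH_b}(\rho(a^{-1})L_v)$.
\end{itemize}
It is \emph{$\Q$-graded} of top degree $2d$ if it has a further grading by
$\Q\cap[0,2d]$, respected by all this structure, with $\eps$ supported in degree
$2d$. For trivial $W$ we speak of a \emph{Frobenius algebra}.
\end{defn}

We write $v_a$ for the component of $v\in\cH$ in $\cH_a$.

\begin{lem}\label{invariants}
Let $\cH$ be a $(K\rtimes\Sigma)$-Frobenius algebra, and put
$\cH_{K\sigma}:=\bigoplus_{a\in K\sigma}\cH_a$ for $\sigma\in\Sigma$. Then
$\cH^K=\bigoplus_\sigma\cH_{K\sigma}^K$, with the form $|K|^{-1}\eps$, is a
$\Sigma$-Frobenius algebra.
\end{lem}

\Pf The projector $P:=|K|^{-1}\sum_{k\in K}\rho(k)$ onto $\cH^K$ is
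self-adjoint, which gives i). Every $a\in K\sigma$ acts on $\cH^K$ as $\sigma$
does, so ii) and iii) for $v\in\cH^K_{K\sigma}$ follow from the same axioms for
its components $v_a$. For $v\in\cH^K_{K[\sigma,\tau]}$, the two sides of iv) are
\begin{align*}
\Tr_{\cH_{K\sigma}}\big(L_v\,\rho(\tau)P\big)
&=\frac1{|K|}\sum_{a\in K\sigma,\ b\in K\tau}
\Tr_{\cH_a}\big(L_{v_{[a,b]}}\,\rho(b)\big),\\
\Tr_{\cH_{K\tau}}\big(P\rho(\sigma^{-1})L_v\big)
&=\frac1{|K|}\sum_{a\in K\sigma,\ b\in K\tau}
\Tr_{\cH_b}\big(\rho(a^{-1})L_{v_{[a,b]}}\big).
\end{align*}
They agree term by term, by iv) for $\cH$. \qed

\section{{\bf The Lehn--Sorger algebra}}\label{sec:LS}

Let $\cA$ be a $\Q$-graded Frobenius algebra of top degree $2d$. For a finite
set $J$, the tensor power $\cA^{\otimes J}$ is a Frobenius algebra with form
$\eps^{\otimes J}$, again written $\eps$. Let $a^{(j)}$ denote $a\in\cA$ placed
in the $j$-th factor. A surjection $\phi:J\to J'$ defines an algebra
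homomorphism
\[
\phi^*:\cA^{\otimes J}\to\cA^{\otimes J'},\qquad a^{(j)}\mapsto a^{(\phi(j))}.
\]
Its adjoint $\phi_*$ is defined by $\eps(x\cdot\phi_*z)=\eps(\phi^*x\cdot z)$.
It follows that
\begin{equation}\label{projection}
(\psi\phi)_*=\phi_*\psi_*\qquad\text{and}\qquad
x\cdot\phi_*z=\phi_*(\phi^*x\cdot z).
\end{equation}

Let $\sum_s a_s\otimes b_s$ be the image of $1$ under the adjoint of the
multiplication $\cA\otimes\cA\to\cA$. The \emph{Euler class} is
$\e:=\sum_s a_sb_s$. For $j,k\in J$ put
$\delta_{jk}:=\sum_s a_s^{(j)}b_s^{(k)}$. These elements are even, hence
central, and $\phi^*\delta_{jk}=\delta_{\phi(j)\phi(k)}$. We have
$\delta_{jj}=\e^{(j)}$. For $j\ne k$ we have $\delta_{jk}=\psi_*(1)$, where
$\psi$ is the quotient map of $J$ that identifies $j$ with $k$.

Fix a set $I$ with $n$ elements and let $\Sigma_I$ be its permutation group.
Write $o(\sigma)$ and $o(\sigma,\tau)$ for the sets of orbits of
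$\lan\sigma\ran$ and $\lan\sigma,\tau\ran$ on $I$. Put
$l_\sigma:=n-|o(\sigma)|$, and let $\pi_\sigma:I\to o(\sigma)$ be the quotient
map.

\begin{defn}[\cite{LS}]
The \emph{Lehn--Sorger algebra} is
$\cA\{\Sigma_I\}:=\bigoplus_{\sigma\in\Sigma_I}\cA^{\otimes o(\sigma)}\sigma$
with the product
\begin{equation}\label{LSproduct}
x\sigma\cdot y\tau:=f_{3*}\big(f_1^*x\cdot f_2^*y\cdot\e^{gd}\big)\,\sigma\tau .
\end{equation}
Here $f_1,f_2,f_3$ are the natural maps from $o(\sigma)$, $o(\tau)$,
$o(\sigma\tau)$ onto $o(\sigma,\tau)$, and
$\e^{gd}:=\bigotimes_{c\in o(\sigma,\tau)}\e^{gd(c)}$, where
\[
gd(c):=\tfrac12\big(|c|+2-|c/\lan\sigma\ran|-|c/\lan\tau\ran|
-|c/\lan\sigma\tau\ran|\big)
\]
is the \emph{graph defect}. An element $\gamma\in\Sigma_I$ acts through the
bijections $o(\sigma)\to o(\gamma\sigma\gamma^{-1})$. The form $\eps$ is that of
the identity sector $\cA^{\otimes I}$. The element $x\sigma$ has the parity of
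$x$ and degree $\deg x+d\,l_\sigma$.
\end{defn}

We count real degrees. The shift $d\,l_\sigma/2$ written in \cite{Ma1}
corresponds to counting complex degrees.

\begin{lem}\label{graph}
Let $\Gamma$ be a finite graph with vertex set $J$, loops and multiple edges
allowed, and let $\phi:J\to\pi_0(\Gamma)$ send a vertex to its component. If
$b_1$ denotes the first Betti number, then
\[
\prod_{\text{edges }jk}\delta_{jk}
=\phi_*\Big(\bigotimes_{c\in\pi_0(\Gamma)}\e^{b_1(c)}\Big).
\]
\end{lem}

\Pf This is clear when there are no edges. Suppose it holds for $\Gamma$, with
right-hand side $\phi_*z$, and add an edge $jk$. By \eqref{projection} the
product becomes $\phi_*(\delta_{\phi(j)\phi(k)}\,z)$. If $j$ and $k$ lie in one
component $c$, then $z$ is multiplied by $\e^{(c)}$, and $b_1(c)$ grows by one.
Otherwise let $\psi$ merge their two components. The product is then
$\phi_*(z\cdot\psi_*1)=(\psi\phi)_*(\psi^*z)$, and $\psi^*$ adds the two
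exponents, just as the Betti numbers add. \qed

\section{{\bf Stringy cohomology and transversal fixed loci}}\label{sec:stringy}

Let $W$ act on a compact almost complex manifold $M$, preserving the almost
complex structure. Ranks and codimensions are complex, and are regarded as
locally constant functions. Put
\[
\cH(M,W):=\bigoplus_{a\in W}H^*(M^a)
\]
with its natural $W$-action, and let $\1_a$ be the unit of $H^*(M^a)$. For
$0\le\theta<1$, let $T_{a,\theta}\subset TM|_{M^a}$ be the eigenbundle of $a$
with eigenvalue $\exp(2\pi\sqrt{-1}\,\theta)$. Put
$\sS_a:=\sum_\theta\theta\,[T_{a,\theta}]$ in rational $K$-theory, and
$\age(a):=\rk\sS_a$. Since $T_{a,0}=TM^a$,
\begin{equation}\label{ages}
\age(a)+\age(a^{-1})=\codim M^a .
\end{equation}

\begin{thm}[{\cite{FG}, \cite[Sections 1 and 10]{JKK}}]\label{FGJKK}
On $M^{a,b}:=M^a\cap M^b$, the class
\begin{equation}\label{obstruction}
\sR(a,b):=TM^{a,b}+\big(\sS_a+\sS_b+\sS_{(ab)^{-1}}-TM\big)\big|_{M^{a,b}}
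\end{equation}
is represented by a complex vector bundle, the obstruction bundle. Let
$q:M^{a,b}\hookrightarrow M^{ab}$ be the inclusion. The product
\[
v\cdot w:=q_*\big(v|_{M^{a,b}}\cup w|_{M^{a,b}}\cup c_{top}(\sR(a,b))\big),
\qquad v\in H^*(M^a),\ w\in H^*(M^b),
\]
and the metric $\eta(v,w):=\sum_a\int_{M^a}v_a\cup w_{a^{-1}}$ make $\cH(M,W)$ a
$W$-Frobenius algebra. It is $\Q$-graded, with $H^k(M^a)$ in degree
$k+2\age(a)$.
\end{thm}

This algebra is the \emph{stringy cohomology}. The orbifold cohomology
$H^*_{orb}([M/W])$ is the Frobenius algebra $\cH(M,W)^W$, normalized as in Lemma
\ref{invariants}, so that $\eps(v)=|W|^{-1}\int_Mv_1$.

\begin{lem}\label{transversal}
If $M^a$ and $M^b$ meet transversally and $M^{a,b}=M^{ab}$, then
\[
v\cdot w=v|_{M^{ab}}\cup w|_{M^{ab}}
\qquad\text{for all } v\in H^*(M^a),\ w\in H^*(M^b).
\]
\end{lem}

\Pf Both $\sR(a,b)$ and $\sR(b^{-1},a^{-1})$ are vector bundles on $M^{a,b}$. By
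\eqref{obstruction} and \eqref{ages}, the sum of their ranks is
\[
\codim M^a+\codim M^b+\codim M^{ab}-2\codim M^{a,b}=0 .
\]
So both have rank zero, and $c_{top}(\sR(a,b))=1$. \qed

\section{{\bf The wreath product orbifold}}\label{sec:wreath}

Let $G$ act on a compact almost complex manifold $X$ of complex dimension $d$.
Put $M:=X^I$ and $K:=G^I$. The wreath product $K\rtimes\Sigma_I$ acts on $M$ by
$(g\sigma\cdot p)_i=g_i\,p_{\sigma^{-1}(i)}$. Let
\[
\cA:=H^*_{orb}([X/G]),\qquad
\cB:=\cH(M,K\rtimes\Sigma_I)^K=\bigoplus_{\sigma\in\Sigma_I}\cB_\sigma .
\]
By Lemma \ref{invariants}, $\cB$ is a $\Sigma_I$-Frobenius algebra. For
$a,b\in K$, each term of \eqref{obstruction} is the sum of the corresponding
terms for the factors of $X^I$. The K\"unneth formula therefore gives
$\cB_1=\cA^{\otimes I}$ as Frobenius algebras, with $\Sigma_I$ permuting the
factors.

The fixed locus $M^\sigma\cong X^{o(\sigma)}$ consists of the tuples that are
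constant on the cycles of $\sigma$. So does the centralizer
$K_\sigma\cong G^{o(\sigma)}$ of $\sigma$ in $K$. Hence $M^\sigma$ has
codimension $d\,l_\sigma$, and the $K$-conjugacy class $C_\sigma$ of $\sigma$ has
$|G|^{l_\sigma}$ elements. Define the even element
\[
u_\sigma:=\sum_{w\in C_\sigma}\1_w\in\cB_\sigma .
\]

Choose a set $R\subset I$ of representatives of the cycles of $\sigma$, and
identify it with $o(\sigma)$. Regard $G^R$ and $N:=G^{I\setminus R}$ as subgroups
of $K$. Then $N$ is a set of representatives of $K/K_\sigma$. For $r\in G^R$,
the equations $p_i=r_ip_{\sigma^{-1}(i)}$ say that $p$ is constant on cycles and
fixed by $r$. Thus
\begin{equation}\label{slice}
M^{r\sigma}=M^r\cap M^\sigma\cong(X^R)^r,
\end{equation}
by projection to $X^R$. This gives a linear isomorphism
\[
\cH(X,G)^{\otimes R}\longrightarrow S:=\bigoplus_{r\in G^R}H^*(M^{r\sigma}),
\qquad x\mapsto\Delta_x,
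\]
which is equivariant for $G^R\cong K_\sigma$. For $x\in\cA^{\otimes o(\sigma)}$
put
\begin{equation}\label{Phi}
\Phi(x\sigma):=\sum_{f\in N}\rho(f)\Delta_x
=\frac1{|G|^{|o(\sigma)|}}\sum_{f\in K}\rho(f)\Delta_x .
\end{equation}
This is the canonical map of \cite[Proposition 6.3]{Ma1}.

\begin{prop}\label{linear}
The map $\Phi:\cA^{\otimes o(\sigma)}\sigma\to\cB_\sigma$ is bijective.
\end{prop}

\Pf Every $g\sigma\in K\sigma$ equals $f(r\sigma)f^{-1}$ for a unique pair
$(f,r)\in N\times G^R$. Indeed, the equations to be solved are
$g_if_{\sigma^{-1}(i)}=f_ir_i$. Those with $i\notin R$ determine $f$ step by
step along each cycle, starting from $f=1$ on $R$. Those with $i\in R$ then
determine $r$. Consequently
\[
\bigoplus_{w\in K\sigma}H^*(M^w)=\bigoplus_{f\in N}\rho(f)S
\]
is the $K$-module induced from the $K_\sigma$-module $S$. So
$\sum_{f\in N}\rho(f)$ maps $S^{K_\sigma}\cong\cA^{\otimes o(\sigma)}$
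bijectively onto its $K$-invariants. \qed

\medskip
Let $t=(i\ j)$ be a transposition. If $i$ and $j$ lie in different cycles of
$\sigma$, these two cycles merge in $\sigma t$, and we say that $t$ \emph{joins}
$\sigma$. Otherwise their common cycle splits in two, separating $i$ from $j$,
and we say that $t$ \emph{cuts} $\sigma$.

\begin{prop}\label{relations}
The following relations hold in $\cB$.
\begin{itemize}
\item[(a)] $u_\sigma x=xu_\sigma=\Phi\big((\pi_\sigma^*x)\sigma\big)$ for all
$x\in\cA^{\otimes I}$.
\item[(b)] $u_\sigma u_t=u_{\sigma t}$ if $t$ joins $\sigma$.
\item[(c)] $u_\sigma u_t=\delta_{ij}u_{\sigma t}$ if $t=(i\ j)$ cuts $\sigma$.
\end{itemize}
In particular, $\Phi$ does not depend on the choice of $R$.
\end{prop}

\Pf (a) Braided commutativity, used twice, gives
$xu_\sigma=u_\sigma x=(\rho(\sigma)x)u_\sigma$. Hence
$a^{(i)}u_\sigma=a^{(\sigma(i))}u_\sigma$ for $a\in\cA$. We can thus move every
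tensor factor of $x$ along its cycle into $R$, changing neither $xu_\sigma$ nor
$\pi_\sigma^*x$. So assume that $x\in\cA^{\otimes R}\subset\cA^{\otimes I}$. Its
components then live on the loci $M^r=(X^R)^r\times X^{I\setminus R}$ with
$r\in G^R$. These are transversal to $M^\sigma$, because $M^\sigma$ projects
diffeomorphically onto $X^R$. By \eqref{slice} and Lemma \ref{transversal},
$x\cdot\1_\sigma=\Delta_x$. Apply $\sum_{f\in N}\rho(f)$ to this equation. Since
$x$ is $K$-invariant, the left side becomes $xu_\sigma$, and the right side
becomes \eqref{Phi}.

(b) Here $M^\sigma\cap M^t=M^{\sigma t}$. The codimensions add because
$l_{\sigma t}=l_\sigma+1$, so the intersection is transversal, and Lemma
\ref{transversal} gives $\1_\sigma\cdot\1_t=\1_{\sigma t}$. Likewise
$K_\sigma\cap K_t=K_{\sigma t}$. The $K$-orbit of the pair $(\sigma,t)$ therefore
has $|G|^{l_\sigma+1}$ elements, and so it is all of $C_\sigma\times C_t$. Hence
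\[
u_\sigma u_t=\sum_{f\in K/K_{\sigma t}}\rho(f)(\1_\sigma\cdot\1_t)
=\sum_{f\in K/K_{\sigma t}}\rho(f)\1_{\sigma t}=u_{\sigma t}.
\]

(c) We first find $u_t^2\in\cA^{\otimes I}$ by pairing it with an arbitrary
$x\in\cA^{\otimes I}$. The class $v:=xu_t$ is $K$-invariant, and $C_t$ consists
of $|G|$ conjugate involutions. Therefore
\[
\eps(xu_t^2)=\eps(vu_t)=|G|^{-n}\sum_{w\in C_t}\int_{M^w}v_w
=|G|^{1-n}\int_{M^t}v_t .
\]
By (a), $v=\Phi((\pi_t^*x)\,t)$. In the sum over $N$ in \eqref{Phi}, only $f=1$
contributes to the sector $t$, so $v_t$ is the untwisted component of
$\pi_t^*x$ on $M^t\cong X^{o(t)}$. As $|o(t)|=n-1$, the last expression equals
$\eps(\pi_t^*x)=\eps(x\,\delta_{ij})$. The metric is non-degenerate, so
$u_t^2=\delta_{ij}$. Finally, if $t$ cuts $\sigma$ then it joins $\sigma t$, and
(b) gives $u_\sigma u_t=u_{\sigma t}u_t^2=\delta_{ij}u_{\sigma t}$. \qed

\section{{\bf The ring isomorphism}}\label{sec:ring}

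\begin{thm}\label{ringiso}
For any finite group $G$ acting on a compact almost complex manifold $X$, the
canonical map
\[
\Phi:H^*_{orb}([X/G])\{\Sigma_I\}\longrightarrow
\cH(X^I,G^I\rtimes\Sigma_I)^{G^I}
\]
is an isomorphism of $\Q$-graded $\Sigma_I$-Frobenius algebras. In particular,
the trace axiom holds in $H^*_{orb}([X/G])\{\Sigma_I\}$.
\end{thm}

\Pf By Proposition \ref{linear}, $\Phi$ is bijective. To see that it is
multiplicative, fix $\sigma$ and $\tau$. Write $\tau=t_1\cdots t_l$ with
$l=l_\tau$, so that each $t_k=(i_k\ j_k)$ joins $t_1\cdots t_{k-1}$. Then $i_k$
and $j_k$ lie in one cycle of $\tau$. Put $\sigma_k:=\sigma t_1\cdots t_k$, and
call $k$ a \emph{cut} or a \emph{join} according as $t_k$ cuts or joins
$\sigma_{k-1}$. Proposition \ref{relations} gives
$u_\tau=u_{t_1}\cdots u_{t_l}$, and then
\begin{equation}\label{uu}
u_\sigma u_\tau=D\,u_{\sigma\tau},\qquad
D:=\prod_{\text{cuts }k}\delta_{i_kj_k}.
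\end{equation}
Let $\Gamma$ be the graph with vertex set $o(\sigma\tau)$ that has one edge from
$\pi_{\sigma\tau}(i_k)$ to $\pi_{\sigma\tau}(j_k)$ for each cut $k$.

The components of $\Gamma$ partition $I$ into blocks. We claim that the blocks
are the orbits of $\lan\sigma,\tau\ran$. By construction each block lies in an
orbit, and $\sigma_l=\sigma\tau$ preserves each block. Suppose that $\sigma_k$
preserves each block. Then $i_k$ and $j_k$ lie in the same block: for a cut
because of its edge, and for a join because they lie in one cycle of
$\sigma_k$. So $\sigma_{k-1}=\sigma_kt_k$ preserves each block too. By descending
induction so does $\sigma_0=\sigma$, which proves the claim.

An orbit $c$ contains the letters of exactly $|c|-|c/\lan\tau\ran|$ of the $t_k$.
A cut raises the number of cycles by one and a join lowers it by one, so among
these the number of cuts minus the number of joins is
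$|c/\lan\sigma\tau\ran|-|c/\lan\sigma\ran|$. Counting the edges and vertices of
the component $c$ of $\Gamma$, we get
\[
b_1(c)=\tfrac12\big(|c|-|c/\lan\tau\ran|+|c/\lan\sigma\tau\ran|
-|c/\lan\sigma\ran|\big)-|c/\lan\sigma\tau\ran|+1=gd(c).
\]
Lemma \ref{graph} now shows that $\pi_{\sigma\tau}^*D=f_{3*}(\e^{gd})$.

Given $x\in\cA^{\otimes o(\sigma)}$ and $y\in\cA^{\otimes o(\tau)}$, choose
$\tilde x,\tilde y\in\cA^{\otimes I}$ with $\pi_\sigma^*\tilde x=x$ and
$\pi_\tau^*\tilde y=y$. By Proposition \ref{relations}(a) and \eqref{uu},
\begin{align*}
\Phi(x\sigma)\,\Phi(y\tau)=\tilde x\tilde y\,D\,u_{\sigma\tau}
&=\Phi\big(\pi_{\sigma\tau}^*(\tilde x\tilde y)\cdot f_{3*}(\e^{gd})\,
\sigma\tau\big)\\
&=\Phi\big(f_{3*}(f_1^*x\cdot f_2^*y\cdot\e^{gd})\,\sigma\tau\big).
\end{align*}
The last step uses \eqref{projection} and
$f_3\pi_{\sigma\tau}=f_1\pi_\sigma=f_2\pi_\tau$. By \eqref{LSproduct}, $\Phi$ is
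multiplicative.

On the identity sector $\Phi$ is the identity of $\cA^{\otimes I}$. So it
preserves the unit and $\eps$, and hence the metric. It is
$\Sigma_I$-equivariant by Proposition \ref{relations}(a), because
$\rho(\gamma)u_\sigma=u_{\gamma\sigma\gamma^{-1}}$. A transposition $t$ acts by
$-1$ on the normal bundle of $M^t$, which has rank $d$, so $u_t$ has degree $d$.
Thus $u_\sigma$, a product of $l_\sigma$ such elements, has degree $d\,l_\sigma$,
and $\Phi$ preserves degrees. All the structure is now matched, so every axiom,
including the trace axiom, passes from $\cB$ to $\cA\{\Sigma_I\}$. \qed

\section{{\bf Example: the group algebra of a wreath product}}\label{sec:ex}

Let $X$ be a point. Then $\cA$ is the center of $\Q[G]$, and Theorem
\ref{ringiso} reads $\cA\{\Sigma_I\}\cong\Q[G^I\rtimes\Sigma_I]^{G^I}$. With
complex coefficients, this is proved by character theory in
\cite[Theorem 10.1]{Ma1}.

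Here the relation $u_t^2=\delta_{12}$, and with it our normalization of the
metrics, can be checked by hand. Take $I=\{1,2\}$, so that
$u_t=\sum_{g\in G}(g,g^{-1})\,t$. Write $z_C$ for the sum of the elements of a
conjugacy class $C$ of $G$. Substituting $k=gh^{-1}$, we find
\[
u_t^2=\sum_{g,h}(gh^{-1},g^{-1}h)=\sum_{k,g}(k,g^{-1}k^{-1}g)
=\sum_C\frac{|G|}{|C|}\,z_C\otimes z_{C^{-1}} .
\]
This is $\delta_{12}$, because $\eta(z_C,z_{C'})$ equals $|C|/|G|$ for
$C'=C^{-1}$ and vanishes otherwise.

\end{document}
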